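\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\def\eps{\varepsilon}

\title{A Short Proof that Derivatives of Entropy Rate Stabilize at a
Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle\thispagestyle{empty}

\begin{abstract}
Consider an analytic family of hidden Markov chains passing through a
``Black Hole.'' Han and Marcus proved that at this point the $N$-th
order derivatives of the entropy rate equal those of the entropy of
one symbol given the preceding $\lceil (N+1)/2 \rceil$ symbols. We
give a short, self-contained proof in which no derivative of an
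entropy is computed. At distance $\eps$ from a Black Hole, each
observation shrinks the influence of the earlier past by a factor
$O(\eps)$, and relative entropy is quadratic in what remains. The
resulting estimate gives analyticity of the entropy rate at the same
time. We also use binary symmetric noise to show that the stabilizing
length is sharp.
\end{abstract}

\section{Introduction}

Let $\Delta$ be the transition matrix of a stationary Markov chain $Y$
on the states $\{1, \ldots, B\}$, and let $\Phi$ map the states to an
alphabet $\{1, \ldots, A\}$. The entropy rate of the hidden Markov
chain $Z=\Phi(Y)$ is the decreasing limit
$$
H(Z)=\lim_{n \to \infty} H_n(Z), \qquad H_n(Z)=H(Z_0|Z_{-n}^{-1}),
$$
where we use natural logarithms. For a symbol $a$, obtain $\Delta_a$
from $\Delta$ by replacing each column $j$ with $\Phi(j) \neq a$ by
zeros, so that $\sum_a \Delta_a=\Delta$. Write $W$ for the simplex of
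probability row vectors and $\mathbf{1}$ for the column of ones, and
put
$$
r_a(x)=x \Delta_a \mathbf{1}, \qquad f_a(x)=x \Delta_a / r_a(x).
$$
If the present state has distribution $x \in W$, then $r_a(x)$ is the
probability that the next symbol is $a$, and $f_a(x)$ is the
distribution of the next state given that symbol.

These maps go back to Blackwell~\cite{bl57}, and the convergence of
$H_n(Z)$ was studied by Birch~\cite{bi62}. For analyticity and series
expansions of $H(Z)$, see~\cite{zkd05, zdka06, hm06, hm07, hm10}.

In Section~\ref{stabilizing}, we give a new proof of the main theorem
of Han and Marcus~\cite[Theorem 2.6]{hm07}, according to which the
derivatives of $H_n(Z)$ at a Black Hole stabilize to those of $H(Z)$.
We use no result from the papers just cited. Besides calculus and
basic facts on finite Markov chains, we need only Weierstrass's
theorem: a uniform limit of complex analytic functions on an open
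subset of $\mathbb{C}^m$ is analytic.

In Section~\ref{binary}, which is not needed for the proof, we show
that the stabilizing length cannot be reduced for derivatives of any
order $N \geq 2$.

\section{Stabilizing Length in Black Hole Case}
\label{stabilizing}

Following~\cite{hm07}, a stochastic matrix $\Delta$ is a {\em Black
Hole} if each $\Delta_a$ has rank one and its nonzero columns are
strictly positive. Equivalently,
\begin{equation} \label{rankone}
\Delta_a=u_a v_a, \qquad u_a \mbox{ a strictly positive column},
\quad v_a \in W.
\end{equation}

Stabilization was conjectured for binary symmetric noise by Zuk,
Kanter and Domany~\cite{zkd05}. Zuk, Domany, Kanter and
Aizenman~\cite{zdka06} proved it, assuming analyticity, for positive
Markov chains in weak memoryless noise, by giving each site its own
noise parameter. Special cases are also credited in~\cite{hm07} to
Ordentlich and Weissman. For general Black Holes, the only earlier
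proof we know is that of~\cite{hm07}. It combines the analyticity
theorem of~\cite{hm06}, an induction on the derivatives of conditional
probabilities, and three combinatorial lemmas that serve to split
$(y \log y)^{(N)}$ into a ``high'' and a ``low'' part. The later
paper~\cite{hm10} treats a wider class of chains, but with length
$6N+6$.

The basic example is $Z_i=X_i \oplus E_i$, where $X$ is a binary
Markov chain with strictly positive transition matrix $\Pi$, and $E$
is independent i.i.d.\ noise with $P(E_i=1)=\eps$. Here $Y=(X,E)$. At
$\eps=0$ the only nonzero column of $\Delta_a$ is the one indexed by
$(a,0)$, and it is strictly positive, so $\Delta$ is a Black Hole.

\bigskip

From now on, the entries of $\Delta$ are real analytic functions of
$\eps=(\eps_1, \ldots, \eps_m)$ near $\hat\eps$, with
$\Delta \mathbf{1}=\mathbf{1}$. They extend to complex $\eps$, and
this identity persists. As in the example, $\Delta$ may have negative
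entries at some real points near $\hat\eps$. Analyticity of an entropy
therefore means, as usual, that it agrees with an analytic function
wherever $\Delta$ is stochastic, and its derivatives are those of this
extension. We write $|\cdot|$ for the Euclidean norm.

\begin{thm} \label{main}
Suppose that $\Delta$ is a Black Hole at $\eps=\hat\eps$. Then $H(Z)$
and all the $H_n(Z)$ extend analytically to a common complex
neighborhood of $\hat\eps$, on which, for some constant $M$,
\begin{equation} \label{estimate}
|H_n(Z)-H(Z)| \leq (M |\eps-\hat\eps|)^{2n}
\qquad \mbox{for all } n \geq 1.
\end{equation}
In particular, if $N=\alpha_1+\cdots+\alpha_m$ and
$n \geq \lceil (N+1)/2 \rceil$, then
\begin{equation} \label{derivatives}
\left. \frac{\partial^N H(Z)}{\partial \eps_1^{\alpha_1} \cdots
\partial \eps_m^{\alpha_m}} \right|_{\eps=\hat\eps}
=\left. \frac{\partial^N H_n(Z)}{\partial \eps_1^{\alpha_1} \cdots
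\partial \eps_m^{\alpha_m}} \right|_{\eps=\hat\eps}.
\end{equation}
\end{thm}

The case $n=\lceil (N+1)/2 \rceil$ of (\ref{derivatives}) is
Theorem~2.6 of~\cite{hm07}, and the case $n=N \geq 1$ is Theorem~2.1
there.

\begin{proof}
We may take $\hat\eps=0$.

\medskip
\textbf{1. Each $f_a$ contracts by a factor $O(|\eps|)$.}
Since $\Delta(0)$ has a strictly positive column, it has just one
recurrent class. So the linear system $\pi \Delta=\pi$,
$\pi \mathbf{1}=1$ has a unique solution at $\eps=0$, which lies in
$W$. One of the $B$ equations $\pi\Delta=\pi$ is always redundant,
because $\Delta \mathbf{1}=\mathbf{1}$. Dropping it and applying
Cramer's rule, we get a unique solution $\pi$, analytic in $\eps$, for
all small complex $\eps$.

Write $\Delta_a(0)=u_a v_a$ as in (\ref{rankone}). Let $K$ be the
closed $\delta$-neighborhood of $W$ in $\mathbb{C}^B$, with $\delta>0$
so small that $\re (x u_a)>0$ for all $x \in K$ and all $a$. This set
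is compact and convex, and contains $W$ in its interior. At $\eps=0$
we have $r_a(x)=x u_a$, and $f_a$ is the constant $v_a \in W$. The
Jacobian $\partial f_a/\partial x$ is thus analytic in $(\eps,x)$ near
$\{0\} \times K$ and vanishes at $\eps=0$, so it is $O(|\eps|)$
uniformly on $K$. By compactness and the mean value inequality, there
are an open ball $U \subset \mathbb{C}^m$ about $0$ and a constant
$C \geq \max\{1, \diam K\}$ such that, for all $\eps \in U$, all
$x, x' \in K$ and all $a$,
\begin{gather}
\pi \in K, \qquad f_a(x) \in K, \qquad \re r_a(x) \geq 1/C, \qquad
\sum_b |r_b(x)| \leq C, \label{bounds} \\
|f_a(x)-f_a(x')| \leq C |\eps|\, |x-x'|, \qquad
|r_a(x)-r_a(x')| \leq C |x-x'|. \label{lipschitz}
\end{gather}

For $\eps \in U$ and a word $z=z_1 \cdots z_n$, let
$f_z=f_{z_n} \circ \cdots \circ f_{z_1}$ and define
$$
p(z)=\pi \Delta_{z_1} \cdots \Delta_{z_n} \mathbf{1}, \qquad
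p(b|z)=r_b(f_z(\pi)).
$$
By the definition of $f_a$, we have $f_z(\pi) \mathbf{1}=1$ and
$\pi \Delta_{z_1} \cdots \Delta_{z_n}=p(z) f_z(\pi)$. Together with
$\Delta \mathbf{1}=\mathbf{1}$ and $\pi \Delta=\pi$, this shows that
the usual rules
\begin{equation} \label{rules}
p(zb)=p(z)\, p(b|z), \qquad \sum_b p(b|z)=1, \qquad \sum_a p(az)=p(z)
\end{equation}
hold for complex $\eps$. By (\ref{bounds}), $\re p(b|z) \geq 1/C$.
Hence, with the principal logarithm and $z$ ranging over words of
length $n$, the function
$$
H_n=-\sum_{z, b} p(zb) \log p(b|z)
$$
is analytic on $U$. It equals $H_n(Z)$ wherever $\Delta$ is
stochastic.

\medskip
\textbf{2. The difference $H_n-H_{n+1}$ is quadratically small.}
For symbols $a, b$ and a word $z$ of length $n \geq 1$, abbreviate
$$
s=p(b|az), \qquad t=p(b|z).
$$
These are the values of $r_b \circ f_z$ at the two points $f_a(\pi)$
and $\pi$ of $K$. So (\ref{lipschitz}) gives
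\begin{equation} \label{forget}
|s-t| \leq C^2 (C|\eps|)^n.
\end{equation}
By (\ref{rules}), $H_n=-\sum_{a,z,b} p(az)\, s \log t$ and
$H_{n+1}=-\sum_{a,z,b} p(az)\, s \log s$, while $\sum_b (s-t)=0$ for
each $a$ and $z$. Therefore
\begin{equation} \label{key}
H_n-H_{n+1}=\sum_{a,z,b} p(az) \big[\, s \log s-s \log t-(s-t) \,\big].
\end{equation}
The bracket is the Taylor remainder
$\varphi(s)-\varphi(t)-\varphi'(t)(s-t)$ of $\varphi(y)=y \log y$. On
the segment from $t$ to $s$ we have $\re y \geq 1/C$, and so
$|\varphi''(y)|=1/|y| \leq C$. Thus the bracket has modulus at most
$\frac{C}{2}|s-t|^2$. Also $\sum_{a,z} |p(az)| \leq C^{n+1}$, by the
first rule in (\ref{rules}) and the last bound in (\ref{bounds}).
Using (\ref{forget}) and setting $M=AC^5$, we obtain
\begin{equation} \label{increment}
|H_n-H_{n+1}| \leq A \cdot C^{n+1} \cdot \frac{C}{2} \cdot
C^4 (C|\eps|)^{2n} \leq \frac{1}{2} (M|\eps|)^{2n}.
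\end{equation}

\medskip
\textbf{3. Summation.}
Shrink $U$ so that $M|\eps| \leq 1/2$ on it. By (\ref{increment}), the
$H_n$ converge uniformly on $U$. Their limit $H$ is analytic by
Weierstrass's theorem, and equals $H(Z)$ wherever $\Delta$ is
stochastic. Summing (\ref{increment}) from $n$ onward gives
(\ref{estimate}). So the Taylor series of $H_n-H$ at $0$ has no terms
of total degree less than $2n$, which is (\ref{derivatives}).
\end{proof}

\begin{rem}
Several ideas above are borrowed. Keeping the iteration in a complex
neighborhood, bounding $\sum |p(z)|$ and summing the differences
$H_n-H_{n+1}$ is the plan of the analyticity proof in~\cite{hm06},
whose authors trace much of it to Peres~\cite{pe92}. The Hilbert
metric used there is unnecessary here because the unperturbed maps are
constant. The vanishing of $\partial f_a/\partial x$ at a Black Hole
is the starting point of~\cite{hm07}. For stochastic $\Delta$,
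(\ref{key}) is the textbook expression of
$I(Z_0; Z_{-n-1}|Z_{-n}^{-1})$ as an average of relative entropies,
and it is classical that relative entropy is locally quadratic
(see~\cite{ct06}). Our contribution is to bound this expression by
$|s-t|^2$, for complex $\eps$, where~\cite{hm06} bounds it by $|s-t|$.
The square accounts for the factor $1/2$ in the stabilizing length and
replaces all of the combinatorics in~\cite{hm07}.
\end{rem}

\section{Sharpness for Binary Markov Chains in Binary Symmetric Noise}
\label{binary}

In this section we return to the example $Z_i=X_i \oplus E_i$, with
$\Pi$ strictly positive, and use (\ref{key}) to get a lower bound.

\begin{pr} \label{sharp}
If $\det \Pi \neq 0$, then for each $n \geq 1$ there is $c_n>0$ such
that
$$
H_n(Z)-H(Z)=c_n \eps^{2n}+O(\eps^{2n+1}) \qquad \mbox{as } \eps \to 0.
$$
\end{pr}

\begin{proof}
Let $\mu$ be the stationary vector of $\Pi$, and put
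$T_0=\Pi \diag(1-\eps, \eps)$ and $T_1=\Pi \diag(\eps, 1-\eps)$, so
that $p(z)=\mu T_{z_1} \cdots T_{z_n} \mathbf{1}$. Fix a word $z$ of
length $n$. The $2 \times 2$ matrix $[p(azb)]_{a,b}$ equals
$L T_{z_1} \cdots T_{z_n} R$, where $L$ has rows $\mu T_a$ and $R$ has
columns $T_b \mathbf{1}$. Taking determinants,
$$
p(0z)\, p(1z) \big( p(0|0z)-p(0|1z) \big)
=\det L \, \det R \; \big( \eps (1-\eps) \det \Pi \big)^n.
$$
At $\eps=0$, the matrices $L=\diag(\mu)$ and $R=\Pi$ are invertible,
and $p(0z), p(1z)>0$. Hence $p(0|0z)-p(0|1z)$ vanishes to order
exactly $n$, and for some $a$ the difference $p(0|az)-p(0|z)$ vanishes
to order at most $n$.

For small $\eps>0$, each bracket in (\ref{key}) is at least
$(s-t)^2/2$, since $\varphi'' \geq 1$ on $(0,1]$. Keeping only the
term indexed by $(a,z,0)$, we find $c>0$ such that
$$
H_n(Z)-H(Z) \geq H_n(Z)-H_{n+1}(Z) \geq c\, \eps^{2n}
$$
for all small $\eps>0$. With Theorem~\ref{main}, this proves the
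proposition.
\end{proof}

\begin{rem}
For $N=2n$ and $N=2n+1$, with $n \geq 1$, the length in
Theorem~\ref{main} is $n+1$. Proposition~\ref{sharp} shows that length
$n$ fails for $N=2n$. Replacing $\eps$ by $\eps+\eps^2$ changes the
coefficient of $\eps^{2n+1}$ in $H_n(Z)-H(Z)$ by $2n c_n \neq 0$. So
length $n$ also fails for $N=2n+1$, in at least one of these two
parameterizations.
\end{rem}

\end{document}
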